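\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ob}{\overline\Omega}

\title[The capillary problem for curvature equations]
{The capillary problem for graph curvature equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider admissible graphs of prescribed $\sigma_k$ curvature that
meet a vertical wall at a prescribed angle. For $k=1$ and positive
gravity, this problem is smoothly solvable in every smooth domain. We
show that classical solvability fails for all $2\leq k\leq n$. For small
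angles it fails with constant data in an analytic uniformly convex
domain, and for every acute angle it fails with analytic data in a
ball. In these examples smooth solutions exist for angles near $\pi/2$,
and their second derivatives blow up at a critical angle while their
gradients stay bounded. For the scalar curvature equation we construct
Lipschitz viscosity solutions in all dimensions and for all acute
angles, and we show that they need not be differentiable at the
boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq2$, be a smooth bounded domain with outer
unit normal $\nu$. For a function $u$ on $\Ob$ we put
\[
 W=(1+|Du|^2)^{1/2},\qquad g=I+Du\otimes Du,\qquad
 A[u]=\frac1W\,g^{-1/2}D^2u\,g^{-1/2}.
\]
The eigenvalues $\kappa=(\kappa_1,\dots,\kappa_n)$ of $A[u]$ are the
principal curvatures of the graph for the upward normal
$N=(-Du,1)/W$. We write $\sigma_k[u]=\sigma_k(\kappa)$ and call $u$
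\emph{admissible} where $\kappa$ lies in the cone
\[
 \Gamma_k=\{\kappa\in\R^n:\sigma_1(\kappa)>0,\dots,\sigma_k(\kappa)>0\}.
\]
Given a positive function $f\in C^\infty(\Ob)$ and a constant angle
$\theta$, we consider the capillary problem
\begin{equation}\label{eq:problem}
 \begin{cases}
  \sigma_k[u]=f\,e^{u}&\text{in }\Omega,\\
  u_\nu=W\cos\theta&\text{on }\partial\Omega.
 \end{cases}
\end{equation}
The boundary condition says that the graph meets the wall
$\partial\Omega\times\R$ at the angle $\theta$, and the factor $e^u$
plays the role of gravity. A \emph{classical solution} is an admissible
solution in $C^2(\Ob)$. Admissibility gives
$\operatorname{div}(Du/W)>0$, so only angles $0<\theta<\pi/2$ can occur.

For $k=1$, problem \eqref{eq:problem} has a smooth solution in every
smooth domain \cite{Uraltseva,SimonSpruck,Gerhardt}. For the scalar
curvature equation in dimension three, Qiu \cite{Qiu} recently obtained
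a boundary second-derivative estimate and classical solutions in
uniformly convex domains under the linear conditions $u_\nu=-au$ and
$u_\nu=\text{const}$. For the contact angle condition with $k\geq2$,
the gradient estimate is due to Deng and Ma \cite{DengMa}. To our
knowledge it has remained open whether a second-derivative estimate,
and with it classical solvability, holds in uniformly convex domains.
We show that the answer is negative for every $k\geq2$ and every
dimension, even when all the data are constant.

\begin{theorem}[Nonexistence with constant data]\label{thm:constant}
Let $2\leq k\leq n$. There is $\theta_0>0$, depending only on $k$, with
the following property. For every $0<\theta<\theta_0$ there is a bounded
uniformly convex domain $\Omega\subset\R^n$ with real analytic boundary
in which \eqref{eq:problem} with $f\equiv1$ has no classical solution.
In the same domain, the problem
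\begin{equation}\label{eq:constant-problem}
 \sigma_k[u]=\lambda\quad\text{in }\Omega,\qquad
 u_\nu=W\cos\theta\quad\text{on }\partial\Omega
\end{equation}
has no classical solution for any constant $\lambda>0$.
\end{theorem}

If $f$ is allowed to vary, every angle and the simplest domain give
counterexamples, and the singularity can be located. We write points of
$\R^n$ as $X=(x,z)\in\R^{k-1}\times\R^{n-k+1}$ and let
$G=O(k-1)\times O(n-k+1)$ act on the two factors. Viscosity solutions
are defined in Section~\ref{subsec:conventions}.

\begin{theorem}[Boundary singularities for every angle]\label{thm:ball}
Let $2\leq k\leq n$ and $0<\theta<\pi/2$. There are a ball $\Omega$
centered at the origin and a positive, real analytic, $G$-invariant
function $f$ on $\Ob$ such that \eqref{eq:problem} has no classical
solution. Moreover, a $G$-invariant viscosity solution is not
differentiable at any point of the $(n-k)$-sphere
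$\partial\Omega\cap\{x=0\}$.
\end{theorem}

The next two results describe what remains of the existence theory.

\begin{theorem}[The scalar curvature equation]\label{thm:weak}
Let $k=2\leq n$. For every smooth bounded domain $\Omega$, every
positive $f\in C^\infty(\Ob)$, and every $0<\theta<\pi/2$, problem
\eqref{eq:problem} has a viscosity solution $u\in C^{0,1}(\Ob)$ that is
invariant under all Euclidean isometries preserving $\Omega$ and $f$.
\end{theorem}

By Theorem~\ref{thm:ball}, $C^{0,1}(\Ob)$ cannot be replaced here by
$C^1(\Ob)$, for any dimension or angle.

\begin{theorem}[The critical angle]\label{thm:critical}
Let $2\leq k\leq n$, let $\Omega$ be smooth, bounded and uniformly
convex, and let $f\in C^\infty(\Ob)$ be positive. There is
$\theta_*\in[0,\pi/2)$ such that \eqref{eq:problem} has a unique
classical solution $u_\theta$ for each $\theta_*<\theta<\pi/2$. This
solution is smooth on $\Ob$. If $\theta_*>0$, then
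\begin{equation}\label{eq:blowup}
 \limsup_{\theta\downarrow\theta_*}\|u_\theta\|_{C^1(\Ob)}<\infty,
 \qquad
 \lim_{\theta\downarrow\theta_*}\max_{\Ob}|D^2u_\theta|=\infty.
\end{equation}
One has $\theta_*>0$ for the data in Theorems~\ref{thm:constant}
and~\ref{thm:ball}.
\end{theorem}

\begin{remark}[The nature of the obstruction]
For $k=1$, problem \eqref{eq:constant-problem} can be unsolvable because
of the flux obstruction of Concus and Finn \cite{ConcusFinn}, but that
obstruction disappears under gravity. The one found here persists under
gravity, where the height and the gradient are controlled. By
\eqref{eq:blowup}, the capillary problem has no a priori
second-derivative estimate of the kind proved in \cite{Qiu}, even for
$f\equiv1$ in a fixed analytic uniformly convex domain.
\end{remark}

\begin{remark}[Further questions]
Our value of $\theta_0$ is extremely small, and we do not know the
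largest possible one. We also leave open the uniqueness of the solution
in Theorem~\ref{thm:weak} and its existence for $k\geq3$.
\end{remark}

The Dirichlet problem for $\sigma_k$ curvature was treated by
Caffarelli, Nirenberg, and Spruck \cite{CNSV}, Ivochkina
\cite{Ivochkina}, and Trudinger \cite{Trudinger}. The Neumann problem in
uniformly convex domains was solved by Lions, Trudinger, and Urbas
\cite{LTU} for equations of Monge--Amp\`ere type, and by Ma and Qiu
\cite{MaQiu} and Qiu and Xia \cite{QiuXia} for Hessian equations.
Interior curvature estimates for graphs of constant scalar curvature
are now known in all dimensions, by work of Qiu and Yan \cite{QiuYan}.

For uniformly elliptic concave equations, Lieberman and Trudinger
\cite{LT} proved classical solvability under general nonlinear oblique
conditions. Without uniform ellipticity the closest earlier work is
that of Urbas \cite{Urbas95,Urbas96,Urbas98}. His estimates require
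structure conditions on the boundary operator, and he gave examples in
which second-derivative bounds fail when such conditions are dropped.
Gradient estimates for Hessian equations with a contact angle condition
were proved by Wang \cite{Wang}, and contact angle obstructions for
determinant-trace equations are studied in \cite{WangHuang}. Mei, Wang,
and Weng \cite{MWW} solved prescribed curvature problems for convex
capillary hypersurfaces in a half-space when the enclosed body meets the
wall at an acute angle. In \eqref{eq:problem} the epigraph necessarily
meets the wall at the obtuse angle $\pi-\theta$.

Our examples come from the nonlinear term in the boundary condition,
which can be written as
\[
 u_\nu=\cot\theta\,(1+|D_Tu|^2)^{1/2},
\]
where $D_T$ is the tangential gradient. If the boundary trace of $u$
has a convex corner, then $u_\nu$ can stay strictly above $\cot\theta$
on both sides of the corner. A differentiable solution, in contrast,
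has $u_\nu=\cot\theta$ at each critical point of its trace. By symmetry
such points fill the sphere $\partial\Omega\cap\{x=0\}$. Since the
section of an admissible graph by $\{x=0\}$ is mean convex, this
boundary information propagates into the domain as a lower bound for
$u$.

For constant data we contradict this lower bound in a thin domain with
a nearly flat rim. After an anisotropic rescaling at the rim, the
equation behaves like $\det D^2v=1$ in $k$ variables. One barrier uses
the nonlinear boundary term to bound $v$ across the rim, independently
of $\theta$. A second barrier, a form of the ABP inclusion used in
\cite{Cabre,Qiu}, bounds $v$ at a point far from the rim. A dyadic
argument, modeled on the strict convexity estimates of Aleksandrov and
Heinz for the planar Monge--Amp\`ere equation, then forces $v$ to be
negative in between when $\theta$ is small. For $k<n$ the solution is
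not known to be convex, and a maximum principle on catenoids takes the
place of convexity.

Section~\ref{sec:prelim} collects the comparison tools and the
first-order estimates. Sections~\ref{sec:layer} and~\ref{sec:barriers}
prove Theorem~\ref{thm:constant}, and Section~\ref{sec:ball} proves
Theorem~\ref{thm:ball}. Theorems~\ref{thm:weak} and~\ref{thm:critical}
are proved in Section~\ref{sec:existence}.

\section{Preliminaries and first-order estimates}\label{sec:prelim}

\subsection{Conventions and comparison}\label{subsec:conventions}

Throughout the paper $2\leq k\leq n$, and
\[
 m=n-k,\qquad c=\cot\theta,\qquad
 B[\varphi]=\varphi_\nu-c\,(1+|D_T\varphi|^2)^{1/2}.
\]
The boundary condition is equivalent to $B[u]=0$. Note that
$B[\varphi]<0$ wherever $\varphi_\nu<c$. If $u$ and $\varphi$ are $C^1$
and $u-\varphi$ has a local maximum at a boundary point, then
$B[\varphi]\leq B[u]$ there. At a local minimum the inequality is
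reversed.

We also regard $\Gamma_k$ as a cone of symmetric matrices and use the
following standard facts; see \cite{CNSIII}. The cone is open and
convex, and $\sigma_k^{1/k}$ is concave on it. For $A\in\Gamma_k$ the
Newton tensor $T_{k-1}=\partial\sigma_k/\partial A$ is positive
definite, and every $A'\geq A$ lies in $\Gamma_k$ and satisfies
$\sigma_k(A')\geq\sigma_k(A)$. The restriction of $A\in\Gamma_k$ to a
hyperplane lies in $\Gamma_{k-1}$. In particular, $A$ has positive trace
on every subspace of dimension $m+1$.

A function $u\in C^0(\Ob)$ is a \emph{viscosity solution} of
\eqref{eq:problem} if the following holds for every $X\in\Ob$ and every
$\varphi$ that is $C^2$ near $X$ (compare \cite[Section~7]{CIL}).
\begin{enumerate}
\item[(i)] If $u-\varphi$ has a local maximum in $\Ob$ at $X$, then
either $\varphi$ is admissible at $X$ and $\sigma_k[\varphi]\geq fe^u$
there, or $X\in\partial\Omega$ and $B[\varphi]\leq0$ there.
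\item[(ii)] If $u-\varphi$ has a local minimum in $\Ob$ at $X$ and
$\varphi$ is admissible at $X$, then either $\sigma_k[\varphi]\leq fe^u$
there, or $X\in\partial\Omega$ and $B[\varphi]\geq0$ there.
\end{enumerate}
By the preceding remarks, classical solutions are viscosity solutions.

\begin{lemma}\label{lem:unique}
Let $\gamma\geq0$. Two classical solutions of
$\sigma_k[u]=fe^{\gamma u}$, $B[u]=0$ differ by a constant. This
constant is zero if $\gamma>0$.
\end{lemma}

\begin{proof}
Let $w=u-\tilde u$ be their difference. Exchanging the solutions if
necessary, we may assume $M=\max w\geq0$. At a point where $w=M$ the two
gradients agree; on the boundary this follows from
$B[u]=B[\tilde u]$. Since $\Gamma_k$ is open and convex, the functions
$\tilde u+\tau w$, $0\leq\tau\leq1$, are admissible near such a point.
There $w$ solves a uniformly elliptic linear equation with bounded
coefficients and nonpositive zeroth-order coefficient. The strong
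maximum principle and the Hopf lemma show that $\{w=M\}$ is open in
$\Ob$. Hence $w\equiv M$, and the equation gives $\gamma M=0$.
\end{proof}

Put $t=|z|$ and consider a function $u(x,z)=U(x,t)$. Where $t>0$, its
Hessian splits into the $k\times k$ block $D^2U$ and the block
$(U_t/t)I_m$ in the directions tangent to the spheres $|z|=t$. Its
principal curvatures are therefore the $k$ principal curvatures of the
graph of $U$, together with $m$ copies of $U_t/(tW)$.

\begin{lemma}\label{lem:slice}
If $u=U(x,t)$ is admissible at a point with $t>0$, then at that point
\begin{equation}\label{eq:slice}
 U_{\zeta\zeta}+m\bigl(|\zeta|^2+U_\zeta^2\bigr)\frac{U_t}{t}>0
 \qquad\text{for all }\zeta\in\R^{k}\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the $(m+1)$-dimensional tangent space of the graph that lies
over $\zeta$ and the $m$ spherical directions. The trace of the second
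fundamental form $h=D^2u/W$ on this space is positive, and it equals
$W^{-1}\{U_{\zeta\zeta}/(|\zeta|^2+U_\zeta^2)+mU_t/t\}$.
\end{proof}

\subsection{The height estimate}

For $k=2$ we shall use a uniformly elliptic regularization, in the
spirit of \cite{Trudinger}. For $0\leq\varepsilon\leq1$ and $\psi>0$ set
\[
 F_\varepsilon(A,\psi)=\tr A-\bigl((1-\varepsilon)|A|^2+2\psi\bigr)^{1/2}.
\]
This function is smooth, concave in $A$, and nondecreasing in
$\varepsilon$, and
\begin{equation}\label{eq:ellipticity}
 (1-\sqrt{1-\varepsilon})\,I\leq
 \frac{\partial F_\varepsilon}{\partial A}\leq2I .
\end{equation}
Moreover $F_0(A,\psi)\geq0$ if and only if $A\in\Gamma_2$ and
$\sigma_2(A)\geq\psi$. For $0<\varepsilon\leq1$ the regularized problem
is
\begin{equation}\label{eq:regularized}
 F_\varepsilon(A[u],fe^u)=0\quad\text{in }\Omega,\qquad
 B[u]=0\quad\text{on }\partial\Omega.
\end{equation}
In the rest of this section, $u\in C^\infty(\Ob)$ is either an
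admissible solution of \eqref{eq:problem} or a solution of
\eqref{eq:regularized}, and $\psi=fe^u$. Constants depend only on
$n,k,\Omega,f$ and on a compact subinterval of $(0,\pi/2)$ containing
$\theta$. They do not depend on $\varepsilon$. We fix
$d\in C^\infty(\Ob)$ that equals the distance to $\partial\Omega$ near
the boundary and satisfies $|Dd|\leq1$.

\begin{lemma}\label{lem:height}
One has $|u|\leq C$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ so small that $\varphi=\delta|X|^2$ satisfies
$|D\varphi|<c$ on $\Ob$. Then $B[\varphi]<0$, so $u-\varphi$ has its
minimum at an interior point. There $\psi\geq\sigma_k[\varphi]$. For
\eqref{eq:regularized}, with $k=2$, this follows from
$0\geq F_\varepsilon(A[\varphi],\psi)\geq F_0(A[\varphi],\psi)$. Thus
$u\geq-C$.

Next take $\varphi=-2cd$, for which $B[\varphi]=c>0$. The maximum of
$u-\varphi$ is attained at an interior point. There
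$\psi\leq\sigma_k[\varphi]$ in the first case and
$\sqrt{2\psi}\leq\tr A[\varphi]$ in the second. Thus $u\leq C$.
\end{proof}

\subsection{The global gradient estimate}

For \eqref{eq:problem} the next estimate is due to Deng and Ma
\cite{DengMa}. We give a proof because we need it uniformly for
\eqref{eq:regularized}. The method goes back to Korevaar
\cite{Korevaar87,Korevaar88}.

\begin{proposition}\label{prop:gradient}
One has $|Du|\leq C$.
\end{proposition}

\begin{proof}
We work on the graph, in an orthonormal frame $e_1,\dots,e_n$. Let
$T=T_{k-1}(h)$ for \eqref{eq:problem}. Equation \eqref{eq:regularized}
reads $(\tr h)^2-(1-\varepsilon)|h|^2=2\psi$ with $\tr h>0$, and in that
case we let $T=(\tr h)I-(1-\varepsilon)h$. In both cases $T$ is positive
definite and commutes with $h$, and
\[
 T^{ij}h_{ijl}=\nabla_l\psi,\qquad 0<T^{ij}h_{ij}\leq C,\qquad
 \tr T\geq1/C,
\]
by Lemma~\ref{lem:height} and Maclaurin's inequality. Put $a=T/\tr T$.
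We claim that
\begin{equation}\label{eq:negative-direction}
 a(e,e)\geq|e|^2/n\qquad\text{whenever }h(e,e)\leq0.
\end{equation}
This is immediate for \eqref{eq:regularized}. For \eqref{eq:problem},
take $e=e_1$, let $h'\in\Gamma_{k-1}$ be the restriction of $h$ to
$e_1^\perp$, and let $\omega=(h_{1j})_{j\geq2}$. With $T_{-1}=0$,
\[
 \sigma_{k-1}(h)=\sigma_{k-1}(h')+h_{11}\sigma_{k-2}(h')
 -T_{k-3}(h')(\omega,\omega)\leq\sigma_{k-1}(h')=T^{11}.
\]
Since $\tr T=(m+1)\sigma_{k-1}(h)$, the claim follows.

Let $E$ be the vertical unit vector and let $Z=-\cos\theta\,Dd$, viewed
as a horizontal vector field. Set
\[
 Q=\langle N,E\rangle=\frac1W,\qquad
 P=1+\langle N,Z\rangle\in[1-\cos\theta,2],
\]
and consider
\[
 \Psi=\log P-\log Q+\Lambda d+Mu,
\]
with constants $M\geq\Lambda\geq1$ to be chosen. It suffices to bound
$Q$ from below at a maximum point of $\Psi$. With $\top$ denoting
tangential projection, we have
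\[
 \nabla u=E^\top,\qquad \nabla Q=-hE^\top,\qquad
 \nabla\log P=-\frac{hZ^\top}{P}+R,\qquad
 R_i=\frac{\langle N,D_{e_i}Z\rangle}{P}.
\]

Suppose first that the maximum lies on the boundary, and let $\mu$ be
the outer unit conormal of the graph. Then
$\nu=\mu\sin\theta-N\cos\theta$. Consequently $P=\sin^2\theta$,
$Z^\top=\mu\sin\theta\cos\theta$, and $E^\top=cQ\mu+\tau$, where $\tau$
is tangent to the boundary of the graph. The horizontal part of
$\tau=E-QN-cQ\mu$ is $O(Q)$. Differentiating
$\langle N,\nu\rangle=-\cos\theta$ along $\tau$ therefore gives
$h(\mu,\tau)=O(Q)$. The terms containing $h(\mu,\mu)$ cancel in
$\nabla_\mu\Psi$, and
\[
 0\leq\nabla_\mu\Psi\leq C-\Lambda\sin\theta+McQ.
\]
We fix $\Lambda$ with $\Lambda\sin\theta\geq C+1$. Then $Q\geq1/(Mc)$.

Suppose now that the maximum is interior and that $Q\leq1/M$ there.
Constants may depend on $\Lambda$ but not on $M$. Write
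$\Delta_a=a^{ij}\nabla_i\nabla_j$, let $\langle\cdot,\cdot\rangle_a$ be
the inner product defined by $a$, and put
$\mathcal H^2=a^{ij}h_{il}h_{jl}$. By the Codazzi equation,
\[
 \Delta_aN=-\frac{\nabla\psi}{\tr T}-\mathcal H^2N.
\]
The horizontal part of $E^\top$ is $O(Q)$ and $\psi$ is increasing in
$u$, so $\langle\nabla\psi,E\rangle\geq-CQ$. Hence
\[
 -\frac{\Delta_aQ}{Q}\geq\mathcal H^2-C,\qquad
 \frac{\Delta_aP}{P}\geq-\frac{P-1}{P}\mathcal H^2-C(1+\mathcal H).
\]
Also $\Delta_au\geq0$ and $|\Delta_ad|\leq C$. At the maximum,
$\nabla\log Q=\nabla\log P+V$ with $V=\Lambda\nabla d+ME^\top$.
Therefore
\begin{equation}\label{eq:Psi}
 0\geq\Delta_a\Psi\geq\tfrac12\mathcal H^2-C(1+\mathcal H)
 +|V|_a^2+2\langle\nabla\log P,V\rangle_a .
\end{equation}
Put $Y=E^\top-QZ^\top/P$. The condition $\nabla\Psi=0$ becomes
$hY=-Q(R+V)$, so $|hY|\leq C$. The horizontal part of $Y$ is $O(Q)$,
and thus
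\[
 \langle R,Y\rangle=O(Q),\qquad \langle\nabla d,Y\rangle=O(Q),\qquad
 \langle E^\top,Y\rangle=1+O(Q).
\]
For large $M$ it follows that $h(Y,Y)<0$ and $|Y|^2\geq1/2$. Since
$|V-MY|\leq C$, \eqref{eq:negative-direction} gives
$|V|_a^2\geq M^2/(4n)-C$. Because $a$ commutes with $h$ and
$|hY|\leq C$, we have $|\langle\nabla\log P,Y\rangle_a|\leq C$. We also
have $|\nabla\log P|_a\leq C(1+\mathcal H)$. Now \eqref{eq:Psi} yields
\[
 0\geq\tfrac12\mathcal H^2-C\mathcal H+\frac{M^2}{4n}-CM,
\]
which is false once $M$ is large. For such a fixed $M$ we conclude that
$Q>1/M$ at an interior maximum.
\end{proof}

\section{The boundary layer in a thin domain}\label{sec:layer}

In this section and the next, $\theta$ is fixed and $L$ is a large
parameter. Constants $C$ depend only on $n,k,\theta$. The symbol $o(1)$
denotes a quantity that tends to zero as $L\to\infty$, uniformly in the
solution under consideration.

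\subsection{The domain}

For an integer $p\geq2$ and $0<\eta<1$, let
\begin{equation}\label{eq:domain}
 \Omega=\Bigl\{(1-\eta)\bigl(|x|^{2p}+(t/L)^{2p}\bigr)
 +\eta\bigl(|x|^2+(t/L)^2\bigr)<1\Bigr\}.
\end{equation}
This domain is $G$-invariant and uniformly convex, and its boundary is
real analytic. It lies in the cylinder $\{|x|<1,\ t<L\}$, and its
boundary contains the sphere $\{x=0,\ t=L\}$. The defining function is
strictly increasing in $|x|$ and in $t$.

As $p\to\infty$ and $\eta\to0$, the domain converges to the cylinder.
For convex bodies, limits of outer normals are outer normals of the
limit. For each $L$ we can therefore fix $p$ and $\eta$ so that
$\{|x|\leq1/2,\ t\leq L-1\}\subset\Omega$ and
\begin{equation}\label{eq:normals}
 \begin{aligned}
 \bigl|\nu-(0,z/t)\bigr|&\leq1/L
   &&\text{on }\partial\Omega\cap\{|x|\leq1/2\},\\
 \bigl|\nu-(x/|x|,0)\bigr|&\leq1/L
   &&\text{on }\partial\Omega\cap\{t\leq L-1\}.
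 \end{aligned}
\end{equation}

We assume from now on that $u$ is a classical solution of
\begin{equation}\label{eq:weak-gravity}
 \sigma_k[u]=\Lambda e^{\gamma u}\quad\text{in }\Omega,\qquad
 B[u]=0\quad\text{on }\partial\Omega,
\end{equation}
for some $\Lambda>0$ and $0\leq\gamma\leq L^{-2}$. The origin is fixed
by $G$, so Lemma~\ref{lem:unique} shows that $u$ is $G$-invariant. We
write
\[
 u=U(x,t),\qquad y=L-t\geq0,\qquad u_0=U(0,L),\qquad
 \lambda=\Lambda e^{\gamma u_0}.
\]

\subsection{Consequences of admissibility}

Fix $0<\delta<1/10$ such that $(1-4\delta)^{-m}\cos\theta<1$. The next
lemma is the place where differentiability on the sphere
$\{x=0,\ t=L\}$ enters.

\begin{lemma}\label{lem:axis}
For $0\leq y\leq4\delta L$,
\[
 U(0,L-y)\geq u_0-cy-Cy^2/L.
\]
\end{lemma}

\begin{proof}
By symmetry $D_Tu=0$ on $\{x=0,\ t=L\}$, so the boundary condition
gives $U_t(0,L)=c$. Inequality \eqref{eq:slice} with $\zeta=\partial_t$
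says that $t^mU_t(1+U_t^2)^{-1/2}$ is increasing in $t$. Hence, for
$x=0$,
\[
 \frac{U_t}{(1+U_t^2)^{1/2}}\leq\Bigl(\frac Lt\Bigr)^m\cos\theta.
\]
By the choice of $\delta$, this implies $U_t\leq c+Cy/L$ in the stated
range. Integration gives the result.
\end{proof}

\begin{lemma}\label{lem:catenoid}
Let $(x_0,t_0)$ be a point of $\Ob$ with $t_0\geq L/2$. There is a
continuous function $t(x)$ on $\{|x|\leq|x_0|\}$, with graph in $\Ob$,
such that
\[
 t_0-C/L\leq t(x)\leq t_0,\qquad U(x,t(x))\leq U(x_0,t_0).
\]
\end{lemma}

\begin{proof}
We may assume $x_0\neq0$. Let $\chi$ be the even local solution of
\[
 \chi''=m\,\frac{1+(\chi')^2}{\chi},\qquad\chi(0)=1,\quad\chi'(0)=0.
\]
Near zero, $\chi(r)$ is nondecreasing in $|r|$ and
$1\leq\chi(r)\leq1+Cr^2$. For large $L$, the intermediate value theorem
gives $\tau\in[t_0-C/L,t_0]$ such that $\rho(r)=\tau\chi(r/\tau)$
satisfies $\rho(|x_0|)=t_0$. The function $\rho$ solves the same
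differential equation as $\chi$. It is the profile of a catenoid if
$m\geq1$, and it is constant if $m=0$.

For a unit vector $e\in\R^{k-1}$, the curve $(re,\rho(r))$ lies in
$\Omega$ for $|r|<|x_0|$. Put $V(r)=U(re,\rho(r))$ and
$\zeta=(e,\rho')$. At a critical point of $V$ we have $U_\zeta=0$, so
Lemma~\ref{lem:slice} gives
\[
 V''=U_{\zeta\zeta}+\rho''U_t
 =U_{\zeta\zeta}+m|\zeta|^2\,\frac{U_t}{t}>0 .
\]
Thus $V$ has no interior maximum. At both endpoints
$V=U(x_0,t_0)$, and we may take $t(x)=\rho(|x|)$.
\end{proof}

\begin{lemma}\label{lem:lambda}
For large $L$ one has $1/(CL)\leq\lambda\leq C/L$.
\end{lemma}

\begin{proof}
The function $\varphi=\frac c4(|x|^2+|z|^2/L)$ is convex and satisfies
$|D\varphi|<c$ and $\sigma_k[\varphi]\geq1/(CL)$ in $\Ob$. Hence
$u-\varphi$ has its minimum at an interior point, where
$\sigma_k[u]\geq1/(CL)$ and $u\leq u_0+CL$. Since $\gamma\leq L^{-2}$,
the lower bound follows.

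For the upper bound, take a round $(m+1)$-sphere of radius $\delta L$ in
the subspace $\{x=0\}$ of $\R^{n+1}$, with center above a point where
$t=(1-2\delta)L$. Its tube of radius $1/2$ lies in $\Omega\times\R$.
The boundary of the tube has $k-1$ principal curvatures equal to $2$,
and the remaining ones are $O(1/L)$. Its $\sigma_k$ curvature is
therefore at most $C/L$. Lower the tube from above until it touches the
graph. At the contact point $\sigma_k[u]\leq C/L$ and
$y\leq3\delta L+1/2$. By Lemmas~\ref{lem:catenoid} and~\ref{lem:axis},
$u\geq u_0-CL$ at this point. Hence $\lambda\leq C/L$.
\end{proof}

\subsection{Rescaling}

Define $\alpha>0$ by
\begin{equation}\label{eq:alpha}
 c^2\alpha^{k+2}=\lambda\,(1+c^2)^{(k+2)/2}.
\end{equation}
By Lemma~\ref{lem:lambda}, $\alpha$ is comparable to $L^{-1/(k+2)}$.
Since $k\geq2$,
\begin{equation}\label{eq:small}
 \alpha=o(1),\qquad\frac1{\alpha^3L}=o(1).
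\end{equation}
We introduce the variable $s=c\alpha y$ and the rescaled solution $v$,
given by
\[
 u=u_0-cy+\alpha\,v(x,s).
\]
Subsets of $\Ob$ will be described by their coordinates $(x,s)$. In the
same way, a function $w(x,s)$ corresponds to
$\varphi_w=u_0-cy+\alpha w(x,s)$, for which
\begin{equation}\label{eq:test-gradient}
 D_x\varphi_w=\alpha D_xw,\qquad
 \partial_t\varphi_w=c\,(1-\alpha^2w_s).
\end{equation}

\begin{lemma}\label{lem:rescaled}
Fix $\bar s>0$. The following statements hold in
$\Ob\cap\{s\leq\bar s\}$ for large $L$.
\begin{enumerate}
\item[(a)] For each point $(x_0,s_0)$ there is a continuous function
$s(x)$ on $\{|x|\leq|x_0|\}$, with graph in $\Ob$, such that
\[
 s_0\leq s(x)\leq s_0+o(1),\qquad v(x,s(x))\leq v(x_0,s_0)+o(1).
\]
\item[(b)] One has $v\geq-o(1)$.
\item[(c)] Let $w(x,s)$ be a quadratic polynomial with $D^2w>0$, whose
coefficients are bounded independently of $L$. If $\det D^2w\geq2$, then
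$v-w$ has no nonpositive local minimum in $\Omega$. If
$\det D^2w\leq1/2$, then $v-w$ has no nonnegative local maximum in
$\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Lemma~\ref{lem:catenoid}, because a change of $O(1/L)$ in
$y$ changes $cy/\alpha$ by $o(1)$. In the given range $y\leq C/\alpha$,
so Lemma~\ref{lem:axis} gives $v(0,s)\geq-C/(\alpha^3L)$. Combining this
with (a) proves (b).

For (c), regard $\varphi_w$ as a function of $(x,t)$. Its Hessian is
positive definite and $O(\alpha)$, with determinant
$c^2\alpha^{k+2}\det D^2w$. By \eqref{eq:test-gradient}, its area factor
satisfies $W^2=1+c^2+o(1)$. The $k$ principal curvatures of this profile
are thus positive and $O(\alpha)$, and by \eqref{eq:alpha} their product
is $\lambda(\det D^2w+o(1))$. The other $m$ curvatures are positive and
$O(1/L)$. Their contribution to $\sigma_k$ is
$O(\alpha/L+L^{-2})=o(\lambda)$. Hence $\varphi_w$ is admissible and
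\[
 \sigma_k[\varphi_w]=\lambda\bigl(\det D^2w+o(1)\bigr).
\]
Moreover $\gamma|\varphi_w-u_0|\leq C\gamma/\alpha=o(1)$. At a
nonpositive interior minimum of $v-w$ we would have
\[
 \sigma_k[\varphi_w]\leq\sigma_k[u]=\lambda e^{\gamma(u-u_0)}
 \leq\lambda(1+o(1)),
\]
which is impossible if $\det D^2w\geq2$. At a nonnegative interior
maximum we would have $\sigma_k[\varphi_w]\geq\lambda(1-o(1))$, which is
impossible if $\det D^2w\leq1/2$.
\end{proof}

\section{Proof of the nonexistence theorem}\label{sec:barriers}

We keep the assumptions and notation of Section~\ref{sec:layer}.

\subsection{Two subsolutions}

The first barrier uses the nonlinear part of the boundary condition.
The bound that it gives does not depend on $\theta$.

\begin{lemma}\label{lem:base}
For large $L$ there is a continuous function $s_*(x)$ on
$\{|x|\leq1/2\}$, with graph in $\Ob$, such that
\[
 0\leq s_*\leq o(1),\qquad v(x,s_*(x))\leq7.
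\]
\end{lemma}

\begin{proof}
Let
\[
 w=5x_1-8s+\tfrac12|x|^2+s^2,
\]
so that $\det D^2w=2$. Let $(x_0,s_0)$ be a minimum point of $v-w$ on
$\Ob\cap\{s\leq1\}$. The minimum is nonpositive, since $v(0,0)=w(0,0)=0$.

On $\{s=1\}$ we have $w\leq-3/2$ and $v\geq-o(1)$, so $s_0<1$. By
Lemma~\ref{lem:rescaled}(c) the minimum point lies on $\partial\Omega$,
and therefore $B[\varphi_w]\geq0$ there. On
$\partial\Omega\cap\{|x|\leq1/2\}$ we have $|D_xw|\geq9/2$ and
$-w_s\leq8$. By \eqref{eq:normals}, \eqref{eq:small} and
\eqref{eq:test-gradient},
\begin{align*}
 B[\varphi_w]
 &=c(1-\alpha^2w_s)-c\bigl(1+\alpha^2|D_xw|^2\bigr)^{1/2}+O(1/L)\\
 &=c\alpha^2\bigl(-w_s-\tfrac12|D_xw|^2+o(1)\bigr)
 \leq c\alpha^2\bigl(8-\tfrac{81}8+o(1)\bigr)<0
\end{align*}
on this part of the boundary. On $\partial\Omega\cap\{y\geq1\}$ the
normal derivative of $\varphi_w$ is $O(\alpha)$, so again
$B[\varphi_w]<0$.

It follows that $|x_0|>1/2$ and $s_0\leq c\alpha=o(1)$. Moreover
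$v(x_0,s_0)\leq w(x_0,s_0)\leq6$. We conclude by applying
Lemma~\ref{lem:rescaled}(a) at $(x_0,s_0)$.
\end{proof}

Set
\begin{equation}\label{eq:q}
 q=c^{4/(k+2)},\qquad S=q^{k/2},\qquad\text{so that}\quad qS=c^2.
\end{equation}

\begin{lemma}\label{lem:apex}
For large $L$ there is $S_0\in[S,2S]$ such that $v(0,S_0)\leq3q$.
\end{lemma}

\begin{proof}
Let
\[
 w=q\Bigl(\frac sS+\frac{|x|^2}2+\frac{s^2}{S^2}\Bigr).
\]
Then $\det D^2w=2q^k/S^2=2$. On $\Ob\cap\{s\leq S\}$ we have
$|D_xw|\leq q$ and $c^2w_s\geq c^2q/S=q^2$. By
\eqref{eq:test-gradient},
\[
 |D\varphi_w|^2=c^2+\alpha^2\bigl(|D_xw|^2-2c^2w_s\bigr)+O(\alpha^4)<c^2,
\]
so $B[\varphi_w]<0$. The minimum of $v-w$ on $\Ob\cap\{s\leq S\}$ is
nonpositive, and by Lemma~\ref{lem:rescaled}(c) it must be attained on
$\{s=S\}$. Thus $v(x_0,S)\leq w(x_0,S)\leq5q/2$ for some $x_0$.
Lemma~\ref{lem:rescaled}(a), evaluated at $x=0$, gives the claim.
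\end{proof}

\subsection{The dyadic estimate}

\begin{lemma}\label{lem:dyadic}
Let $(\sigma,b)$ range over a fixed compact subset of
$(0,\infty)\times\R$. For large $L$, the inequality $v(0,\sigma)\leq b$
implies
\[
 v(0,\sigma/2)\leq\frac{b+9}2-\frac{\sigma^{2/k}}{512}.
\]
\end{lemma}

\begin{proof}
Put
\[
 \ell(s)=7+(b-7)\frac s\sigma,\qquad
 r(s)=\frac12\Bigl(1-\frac s\sigma\Bigr)\Bigl(1-\frac s{2\sigma}\Bigr).
\]
On $[0,\sigma]$ we have $0\leq r\leq1/2$, $r'<0$, and
$r''=1/(2\sigma^2)$. The compact set
\[
 \mathcal D=\{|x|\leq r(s),\ s_*(x)\leq s\leq\sigma\}
\]
lies in $\Ob$, and its points with $s>s_*(x)$ lie in $\Omega$. We first
show that
\begin{equation}\label{eq:cone-bound}
 v\leq\ell+1\qquad\text{in }\mathcal D.
\end{equation}
Consider
\[
 w=\ell(s)+1-\bigl(r(s)^2-|x|^2\bigr)^{1/2},
\]
and suppose that $v-w$ has a positive maximum on $\mathcal D$. By
Lemma~\ref{lem:base} and the hypothesis, $v<w$ where $s=s_*(x)$ and at
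the vertex $(0,\sigma)$. At any other point with $|x|=r(s)$, the function
$w$ decreases with infinite slope in the direction $-x$, while $v$ is
$C^1$. The maximum is therefore attained in the interior of
$\mathcal D$.

At the maximum point put $\xi=x/r$ and $e=(r'\xi,1)$. Direct
differentiation gives
\[
 w_s=\ell'-\frac{r'}{\sqrt{1-|\xi|^2}},\qquad
 w_e=\ell'-r'\sqrt{1-|\xi|^2},\qquad
 w_{ee}=-\frac{r''}{\sqrt{1-|\xi|^2}},
\]
where $w_{ee}=D^2w(e,e)$. In particular
\[
 w_s\geq-C,\qquad|w_e|\leq C,\qquad w_{ee}\leq-\frac1{2\sigma^2},
\]
with constants that now also depend on the compact set. In the
variables $(x,t)$, the vector $e$ corresponds to
$\zeta=(r'\xi,-1/(c\alpha))$. Since $U-\varphi_w$ has a local maximum,
\[
 U_{\zeta\zeta}\leq\alpha w_{ee},\qquad
 U_\zeta=-\alpha^{-1}+\alpha w_e,\qquad
 U_t=c(1-\alpha^2w_s)\leq2c .
\]
Lemma~\ref{lem:slice} now gives
\[
 0<-\frac{\alpha}{2\sigma^2}+\frac{C}{\alpha^2L},
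\]
which contradicts \eqref{eq:small}. Thus $v\leq w$ in $\mathcal D$, and
\eqref{eq:cone-bound} holds.

Next let
\[
 \Pi=256|x|^2+16\Bigl(\frac s\sigma-\frac12\Bigr)^2-1 .
\]
On the ellipsoid $\{\Pi\leq0\}$ we have $|x|\leq1/16$ and
$\sigma/4\leq s\leq3\sigma/4$. Since $r(3\sigma/4)=5/64>1/16$, the
ellipsoid lies in $\mathcal D\cap\Omega$ for large $L$. The polynomial
\[
 \tilde w=\ell+1+\frac{\sigma^{2/k}}{512}\,\Pi
\]
has positive definite Hessian with $\det D^2\tilde w=1/16$. By
\eqref{eq:cone-bound}, $v\leq\tilde w$ on $\{\Pi=0\}$. By
Lemma~\ref{lem:rescaled}(c), $v\leq\tilde w$ in the whole ellipsoid.
Evaluation at its center $(0,\sigma/2)$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Let $J=1024$, and define $\theta_0$ by
$(\cot\theta_0)^{4/(k+2)}=10\cdot2^J$. Fix $0<\theta<\theta_0$, so that
$q>10\cdot2^J$. Suppose that \eqref{eq:weak-gravity} has a classical
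solution, with $L$ large. Starting from $S_0$ as in
Lemma~\ref{lem:apex}, define
\[
 S_j=2^{-j}S_0,\qquad b_0=3S_0^{2/k},\qquad
 b_{j+1}=\frac{b_j+9}2-\frac{S_j^{2/k}}{512}\qquad(0\leq j<J).
\]
The pairs $(S_j,b_j)$ lie in a compact subset of $(0,\infty)\times\R$
that does not depend on $L$. Since $q=S^{2/k}\leq S_0^{2/k}$,
Lemma~\ref{lem:apex} gives $v(0,S_0)\leq b_0$, and
Lemma~\ref{lem:dyadic} then gives $v(0,S_j)\leq b_j$ for all $j\leq J$.

Because $k\geq2$,
\[
 \frac{b_{j+1}-9}{S_{j+1}}
 =\frac{b_j-9}{S_j}-\frac{S_j^{2/k-1}}{256}
 \leq\frac{b_j-9}{S_j}-\frac{S_0^{2/k-1}}{256}.
\]
Summing over $j$ gives $(b_J-9)/S_J\leq(3-4)S_0^{2/k-1}$. Hence
\[
 v(0,S_J)\leq b_J\leq9-2^{-J}S_0^{2/k}\leq9-2^{-J}q<-1 .
\]
This contradicts Lemma~\ref{lem:rescaled}(b). Consequently, for a
sufficiently large $L$, problem \eqref{eq:weak-gravity} has no classical
solution for any $\Lambda>0$ and any $0\leq\gamma\leq L^{-2}$.

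The domain in the theorem is $L^{-2}\Omega$. Indeed, let $\tilde u$ be a
classical solution in $L^{-2}\Omega$ of either \eqref{eq:problem} with
$f\equiv1$ or \eqref{eq:constant-problem}. Then
$u(X)=L^2\tilde u(X/L^2)$ solves \eqref{eq:weak-gravity} in $\Omega$,
with $\gamma=L^{-2}$ in the first case and $\gamma=0$ in the second.
\end{proof}

\section{Boundary singularities in a ball}\label{sec:ball}

When $f$ may vary, strong gravity forces the solution to follow a
prescribed profile. We choose a profile whose boundary trace has a
convex corner along $\{x=0\}$.

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
We work in the unit ball $\Omega$, with $r=|X|$, and rescale at the end.

\emph{Step 1: the barriers.}
For $0<\eta\leq\varepsilon<1$ define
\begin{align*}
 w_0&=\frac c2(r^2-1)\bigl(1+\varepsilon^2(1-|x|^2)\bigr)^{1/2},\\
 w_-&=w_0+\frac\varepsilon2\,x_1(3-r^2)-\frac\eta2(r^2-1),\\
 w_+&=w_0+\frac\varepsilon2\,\beta\,(3-r^2)+\frac\eta2(r^2-1),
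 \qquad\beta=(|x|^2+\eta^2)^{1/2}.
\end{align*}
Fix $\varepsilon$ so small that $D^2w_-\geq(c/2)I$ on $\Ob$ for all
$\eta\leq\varepsilon$. On $\partial\Omega$ we have $w_-=\varepsilon x_1$
and $w_+=\varepsilon\beta$, so
\[
 |D_Tw_+|^2\leq\varepsilon^2(1-|x|^2)\leq|D_Tw_-|^2 .
\]
The normal derivatives are
\[
 (w_0)_\nu=c\bigl(1+\varepsilon^2(1-|x|^2)\bigr)^{1/2},\quad
 (w_-)_\nu=(w_0)_\nu-\eta,\quad
 (w_+)_\nu=(w_0)_\nu-\frac{\varepsilon\eta^2}\beta+\eta .
\]
Hence $B[w_-]<0<B[w_+]$. Also $w_+-w_-\geq-\eta$ on $\Ob$.

Let $c_2=c\sqrt{1+\varepsilon^2}$ and fix $c_1\in(c,c_2)$. Put
\[
 \chi(t)=c_1(t-1)-K(t-1)^2 .
\]
We choose $K$ large, then $\tau\in(0,1)$ small, and then $\eta$ small,
so that
\begin{gather}
 \chi''+m\bigl(1+(\chi')^2\bigr)\frac{\chi'}t<0
 \quad\text{on }[1-\tau,1],\label{eq:chi}\\
 c_2\Bigl(\tau-\frac{\tau^2}2\Bigr)-6\eta\geq c_1\tau+K\tau^2 .
 \label{eq:tau}
\end{gather}
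For a large constant $\Lambda$, consider the problem
\begin{equation}\label{eq:strong-gravity}
 \sigma_k[u]=e^{\Lambda(u-w_+)}\quad\text{in }\Omega,\qquad
 B[u]=0\quad\text{on }\partial\Omega.
\end{equation}
Let $u=U(x,t)$ be a $G$-invariant viscosity solution.

\emph{Step 2: the section $\{x=0\}$.}
At a maximum point of $u-w_+$ we have
$e^{\Lambda(u-w_+)}\leq\sigma_k[w_+]$. At a minimum point of $u-w_-$ we
have $e^{\Lambda(u-w_+)}\geq\sigma_k[w_-]$, and $\sigma_k[w_-]$ has a
positive lower bound. We can therefore fix $\Lambda$, independently of
$u$, so large that $u-w_+\leq\eta$ at the first point and
$u-w_+\geq-\eta$ at the second. Then
\[
 w_--2\eta\leq u\leq w_++\eta\qquad\text{on }\Ob.
\]
On $\{x=0\}$ this gives $|U(0,t)-c_2(t^2-1)/2|\leq3\eta$. By
\eqref{eq:tau}, $U(0,1-\tau)\leq U(0,1)+\chi(1-\tau)$. We claim that
\begin{equation}\label{eq:section-bound}
 U(0,t)\leq U(0,1)+\chi(t)\qquad\text{for }1-\tau\leq t\leq1.
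\end{equation}
If not, the maximum of $U(0,t)-\chi(t)$ on this interval is attained
only in $(1-\tau,1)$. For large $j$, the function
$u-\chi(t)-j|x|^2$ then has a local maximum at a point of $\Omega$ with
$1-\tau<t<1$. The test function $\chi(t)+j|x|^2$ must be admissible
there. This contradicts \eqref{eq:chi} and Lemma~\ref{lem:slice} with
$\zeta=\partial_t$.

\emph{Step 3: failure of differentiability.}
Suppose that $u$ is differentiable at
$X_0\in\partial\Omega\cap\{x=0\}$. By symmetry $Du(X_0)=pX_0$ for some
$p\in\R$, and \eqref{eq:section-bound} gives $p\geq c_1>c$. Put
$d=1-r$. For small $\delta,\rho>0$ let
\[
 \varphi=u(X_0)-(p-\delta)d-\frac{\delta d^2}{2\rho}
 +\frac{\delta^2}\rho|X-X_0|^2 .
\]
On $\Ob\cap\overline B_\rho(X_0)$ we have $u=u(X_0)-pd+o(\rho)$ as
$\rho\to0$, and $0\leq d\leq\rho$. Hence
$u-\varphi\leq-\delta^2\rho+o(\rho)$ on $\Ob\cap\partial B_\rho(X_0)$,
whereas $u=\varphi$ at $X_0$. For fixed $\delta$ and small $\rho$, the
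function $u-\varphi$ thus has a local maximum in
$\Ob\cap B_\rho(X_0)$. In this set
\[
 D\varphi=pX_0+O(\delta+\rho),\qquad
 \rho D^2\varphi=-\delta\,Dd\otimes Dd+2\delta^2I+O(\rho).
\]
Choose $\delta$ small and then $\rho$ small. The first formula gives
$B[\varphi]>0$ at boundary points. The second gives
\[
 \rho\,g^{ij}\varphi_{ij}\leq-\frac{\delta}{1+|D\varphi|^2}
 +2n\delta^2+O(\rho)<0,
\]
where $g$ is the graph metric of $\varphi$, so $\varphi$ is not
admissible. This contradicts condition (i) in the definition of a
viscosity solution.

Finally, the substitution $\tilde u(X)=\Lambda u(X/\Lambda)$ transforms
\eqref{eq:strong-gravity} into \eqref{eq:problem} on the ball
$B_\Lambda$, with
\[
 f(X)=\Lambda^{-k}\exp\bigl(-\Lambda w_+(X/\Lambda)\bigr).
\]
This function is positive, real analytic and $G$-invariant. By
Lemma~\ref{lem:unique}, a classical solution would be a $G$-invariant
viscosity solution that is differentiable everywhere. Hence there is no
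classical solution.
\end{proof}

\section{Existence and loss of regularity}\label{sec:existence}

We use the following form of the estimate of Lieberman and Trudinger
\cite[Theorem~1.1]{LT}. Let $u\in C^2(\Ob)$ solve
$F(X,u,Du,D^2u)=0$ with a smooth uniformly oblique boundary condition,
and suppose that $\|u\|_{C^1}$ is bounded. Assume that, for bounded
values of $u$ and $Du$, the smooth operator $F$ has these properties:
\begin{itemize}
\item it is uniformly elliptic and concave in the Hessian;
\item $F$ and its first and second derivatives in $(X,u,Du)$ are
$O(1+|D^2u|)$;
\item its mixed second derivatives in the Hessian and in $(X,u,Du)$ are
bounded.
\end{itemize}
Then $\|u\|_{C^{2,\beta}(\Ob)}$ is bounded for some $\beta\in(0,1)$.
The conditions in \cite{LT} for large values of $u$ and $Du$ are met
after truncating these variables. Higher regularity follows from
Schauder theory.

At a smooth solution of \eqref{eq:problem} or \eqref{eq:regularized},
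the linearized operator is elliptic with negative zeroth-order
coefficient, and the linearized boundary operator is oblique. The
linearized problem is therefore uniquely solvable in H\"older spaces
\cite[Section~6.7]{GT}. By the implicit function theorem, smooth
solvability is an open condition in $\theta$ and in $\varepsilon$.

\subsection{Lipschitz solutions}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
For $\varepsilon=1$, problem \eqref{eq:regularized} is the capillary
problem
\[
 \operatorname{div}\frac{Du}W=\sqrt{2f}\,e^{u/2},\qquad
 u_\nu=W\cos\theta .
\]
The classical theory \cite{Uraltseva,SimonSpruck,Gerhardt} gives a
smooth solution whenever the right-hand side is smooth and its
derivative in $u$ has a positive lower bound. Modify $e^{u/2}$ for
$u\leq-K$ so that this holds. For large $K$, the first comparison in
Lemma~\ref{lem:height} bounds the resulting solution from below
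independently of $K$. It therefore solves the unmodified problem.

Lemma~\ref{lem:height} and Proposition~\ref{prop:gradient} bound all
smooth solutions of \eqref{eq:regularized} in $C^1(\Ob)$, uniformly for
$0<\varepsilon\leq1$. On each interval
$\varepsilon_0\leq\varepsilon\leq1$ with $\varepsilon_0>0$, the
operators $F_\varepsilon(A[u],fe^u)$ satisfy the hypotheses recalled
above. This follows from \eqref{eq:ellipticity} and the bound
$|D_A^2F_\varepsilon|\leq C/(1+|A|)$, which holds when $\psi$ lies in a
compact subset of $(0,\infty)$. The method of continuity now gives a
smooth solution $u_\varepsilon$ for every $0<\varepsilon\leq1$. It is
unique by the argument of Lemma~\ref{lem:unique}, and so it inherits the
symmetries of $\Omega$ and $f$.

Along a sequence $\varepsilon\to0$, the functions $u_\varepsilon$
converge uniformly to a function $u\in C^{0,1}(\Ob)$ with the same
symmetries. Suppose that $u-\varphi$ has a local maximum at $X$. After
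adding a quartic term to $\varphi$ we may assume that the maximum is
strict. Then $u_\varepsilon-\varphi$ has local maxima at points
$X_\varepsilon\to X$. At each of them, either
$F_\varepsilon(A[\varphi],fe^{u_\varepsilon})\geq0$, or
$X_\varepsilon\in\partial\Omega$ and $B[\varphi]\leq0$. Passing to the
limit gives condition (i). The same argument at local minima gives
condition (ii).
\end{proof}

\subsection{The critical angle}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
We first solve \eqref{eq:problem} for $\theta$ near $\pi/2$, that is,
for small $c=\cot\theta$. Write
\[
 u=cv+k\log c+\tau,\qquad\int_\Omega v=0,\qquad\tau\in\R .
\]
With $g_c=I+c^2Dv\otimes Dv$ and $W_c=(1+c^2|Dv|^2)^{1/2}$, the problem
becomes
\begin{equation}\label{eq:near-vertical}
 \sigma_k\bigl(W_c^{-1}g_c^{-1/2}D^2v\,g_c^{-1/2}\bigr)=fe^{\tau+cv},
 \qquad v_\nu=\bigl(1+c^2|D_Tv|^2\bigr)^{1/2}.
\end{equation}
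At $c=0$ this reads $\sigma_k(D^2v)=fe^\tau$, $v_\nu=1$.

Qiu and Xia \cite[Theorem~1.1]{QiuXia} proved that, in a smooth
uniformly convex domain, the equation $\sigma_k(D^2v)=f$ has a solution
$v\in C^3(\Ob)$ with $D^2v\in\Gamma_k$ and constant normal derivative.
This constant is positive because $\Delta v>0$. Dividing $v$ by it and
subtracting the mean, we obtain a solution $(v_0,\tau_0)$ of
\eqref{eq:near-vertical} at $c=0$. The linearization there is
\[
 (\phi,b)\longmapsto
 \bigl(T_{k-1}^{ij}(D^2v_0)\,\phi_{ij}-bfe^{\tau_0},\ \phi_\nu\bigr),
\]
acting on pairs of a mean-zero function $\phi\in C^{2,\beta}(\Ob)$ and a
real number $b$. This map into
$C^{0,\beta}(\Ob)\times C^{1,\beta}(\partial\Omega)$ is Fredholm of
index zero. It is injective: for an element of its kernel, the maximum
principle and the Hopf lemma give first $b=0$ and then $\phi=0$. The
implicit function theorem thus yields admissible solutions for small
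$c>0$, and these are smooth.

Let $\mathcal I\subset(0,\pi/2)$ be the set of angles for which
\eqref{eq:problem} has a smooth admissible solution, and let
\[
 \theta_*=\inf\{\vartheta>0:(\vartheta,\pi/2)\subset\mathcal I\}.
\]
We have shown that $\theta_*<\pi/2$. Uniqueness of $u_\theta$ follows
from Lemma~\ref{lem:unique}.

Suppose that $\theta_*>0$. Since $\mathcal I$ is open,
$\theta_*\notin\mathcal I$. The first statement in \eqref{eq:blowup}
follows from Lemma~\ref{lem:height} and
Proposition~\ref{prop:gradient}. If the second statement were false,
then $D^2u_\theta$ would be bounded along a sequence
$\theta\downarrow\theta_*$. Since $\sigma_k[u_\theta]$ has a positive
lower bound, the curvature matrices would remain in a compact subset of
$\Gamma_k$. Near this set $\sigma_k^{1/k}$ is concave and uniformly
elliptic, so the estimate of \cite{LT} would give a uniform
$C^{2,\beta}$ bound. A subsequence would then converge to a smooth
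admissible solution with angle $\theta_*$, which is a contradiction.

Finally, for the data in Theorems~\ref{thm:constant} and~\ref{thm:ball}
the given angle $\theta$ does not belong to $\mathcal I$. Hence
$\theta_*\geq\theta>0$.
\end{proof}

\end{document}
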